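\documentclass[aps,prb,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Lifetime of the circular polarization in the stochastic precession of a polariton laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polarization of a polariton laser starts in a random direction and then evolves under a linear polarization splitting $\Omega$, a self-induced Larmor field $U$ and spin diffusion $D$. Experiments and simulations indicate that interactions protect its circular component. For the stochastic precession model at fixed intensity, we determine the correlation time $(2D+\Gamma)^{-1}$ of this component for all values of the three rates, by proving upper and lower bounds on $\Gamma$ that match up to universal factors. At weak noise the protection sets in exactly at $U=\Omega$ and grows as $(U-\Omega)^{9/2}$, while at this threshold the correlation time scales as $D^{4/5}$. For strong interactions $\Gamma$ passes through three regimes, whose prefactors we obtain exactly. One is a noise-independent plateau, $\Gamma=3\pi\Omega^2/4U$. When $U\gg\Omega,D$, the circular intensity correlation stays above 1 at every delay and decays as a single exponential.
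\end{abstract}

\maketitle

\section{Introduction}

The order parameter of a polariton laser carries a pseudospin, which is read out as the polarization of the emitted light. Its direction is chosen by fluctuations at the onset of lasing~\cite{Read}. It then precesses in two effective fields. Birefringence gives a static in-plane field, which converts circular into linear polarization and back. The spin anisotropy of the interactions gives a field along the growth axis, proportional to the circular polarization itself~\cite{Shelykh}.

Sala \emph{et al.}~\cite{Sala} followed this motion through polarization-resolved photon correlations. In a weakly interacting planar cavity, the circular auto-correlation $g^{(2)}_{LL}(\tau)$ oscillated through 1. In a micropillar it stayed above 1. They concluded that interactions preserve the circular polarization, and reproduced the pillar data by Monte Carlo simulation for one set of parameters. Ryzhov \emph{et al.}~\cite{Ryzhov} later saw the same competition in the zero-frequency ellipticity noise. Work on trapped condensates has addressed photon statistics and long-lived precession~\cite{Baryshev,Sigurdsson,Dimer}, and the depolarization of single shots by precession and noise~\cite{Niu}.

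In these studies the stochastic motion over the whole Poincar\'e sphere is treated numerically. The analytical spin-noise spectra of Glazov \emph{et al.}~\cite{Glazov} consider the splitting and the interactions separately. Without noise the model is a bosonic Josephson junction, whose self-trapped orbits are well known~\cite{Smerzi}. With noise it is the zero-barrier limit of Brown's model of a magnetic particle in a transverse field~\cite{Brown}. For that model the integral relaxation time is known in the axially symmetric case~\cite{Garanin96}, and escape rates in a transverse field are known for high barriers~\cite{Garanin99}. Neither result applies here. To our knowledge, no law gives the lifetime of the circular polarization when splitting, interactions and noise all compete.

In this article we derive such a law, Eqs.~(\ref{law1}) and (\ref{law2}). It holds uniformly over the whole parameter space, including the self-trapping bifurcation. We complement it with closed weak-noise formulas, exact prefactors, and the form of $g^{(2)}_{LL}(\tau)$ at all delays for strong interactions. Our tools are the spectral and variational methods developed for convection-enhanced diffusion~\cite{AM,FP} and nonreversible Markov processes~\cite{Huang}. The weak-noise limit is an instance of averaging over orbits~\cite{FW}. The three strongly interacting regimes are counterparts of those known for a collisional wave--particle resonance and for neoclassical plasma transport~\cite{ZK,HH}.

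Section~\ref{SecModel} defines the model and Sec.~\ref{SecCorr} gives exact relations between its correlation times. Section~\ref{SecInit} treats the memory of the initial polarization at weak noise, and Sec.~\ref{SecDyn} presents the general law. All proofs are in the appendices.

\section{Model system}
\label{SecModel}

Let $\mathbf s=(x,y,z)$ be the unit Stokes vector. The $x$ axis is that of the splitting (Vertical/Horizontal), $y$ is Diagonal/Antidiagonal and $z$ is Left/Right circular. We take the equations of motion of Ref.~\onlinecite{Sala} at a fixed polariton number $N$. This is the regime of saturated gain, consistent with the value $g^{(2)}_{total}\simeq1.02$ measured there. The Stokes vector precesses according to
\begin{align}
\dot x=-Uzy,\qquad \dot y=Uzx-\Omega z,\qquad \dot z=\Omega y,
\label{flow}
\end{align}
and diffuses isotropically on the sphere. Here $\hbar\Omega=\Delta_{VH}>0$ is the splitting and $\hbar U=\alpha_1N\ge0$ is the interaction energy. For complex white noise of strength $\sigma$ in each field component, the diffusion constant is $D=\sigma/N>0$. Observables evolve with the generator
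\begin{align}
L=A+D\nabla^2,\qquad A=\dot{\mathbf s}\cdot\nabla .
\end{align}
We use the ratios
\begin{align}
\Lambda=\frac U\Omega,\qquad \epsilon=\frac\Omega U,\qquad d=\frac D\Omega,\qquad \nu=\frac DU .
\end{align}

Brackets $\av{\cdot}$ denote the uniform average over the sphere. The uniform distribution describes fully random symmetry breaking, and it is stationary. We assume it unless stated otherwise. The notation $X\asymp Y$ means $Y/C\le X\le CY$, where $C$ is a numerical constant independent of $\Omega$, $U$ and $D$. The notation $X\sim Y$ means $X/Y\to1$.

The orbits are simplest in polar coordinates centered at the point $(\epsilon,0)$ of the equatorial plane:
\begin{align}
x=\epsilon+r\cos\theta,\quad y=r\sin\theta,\qquad \dot r=0,\quad \dot\theta=Uz .
\label{polar}
\end{align}
If $\Lambda>1$, the circles with $r<1-\epsilon$ fit inside the unit disk. Each lifts to two self-trapped orbits, one in each hemisphere. All other closed orbits cross the equator and are symmetric under $z\to-z$.

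\section{Second order correlations}
\label{SecCorr}

A circular analyzer transmits the fraction $(1+z)/2$ of the light, so that $g^{(2)}_{LL}(\tau)=1+\av{z\,e^{\tau L}z}$. The diagonal correlation $g^{(2)}_{DD}$ follows by replacing $z$ with $y$. Both start from $4/3$. Their correlation times are
\begin{align}
T_z=3\int_0^\infty[g^{(2)}_{LL}(\tau)-1]\,d\tau,\qquad T_y=3\int_0^\infty[g^{(2)}_{DD}(\tau)-1]\,d\tau .
\end{align}
Up to normalization, $T_z$ is also the zero-frequency ellipticity noise, the quantity measured in Ref.~\onlinecite{Ryzhov}. Without splitting, $T_z=1/2D$. We therefore define the retained fraction $R$ of circular memory and the excess relaxation rate $\Gamma$ by
\begin{align}
R=2DT_z,\qquad \frac1{T_z}=2D+\Gamma .
\end{align}

Three statements hold for all parameters (Appendix~\ref{AppVar}). First, $0<R<1$, and $R$ increases with $D$. Second, the two times obey a sum rule that does not contain the interaction:
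\begin{align}
2DT_z+\frac{\Omega^2}{2D}T_y=1 .
\label{sumrule}
\end{align}
Any circular memory gained through interactions is thus paid for by the diagonal polarization. In particular $T_yT_z\le1/4\Omega^2$, a test of the model that requires neither $U$ nor $D$. Third,
\begin{align}
\frac{\Omega^2}{2D+U^2/(30D)}\le\Gamma\le\frac{\Omega^2}{2D}.
\label{elem}
\end{align}
The upper bound is the exact rate at $U=0$. Interactions therefore never shorten $T_z$.

\section{Memory of the initial polarization}
\label{SecInit}

Since $R$ increases with $D$, its limit $R_0$ for $D\to0$ is a lower bound at every noise level. In Appendix~\ref{AppWeak} we find $R_0=0$ for $\Lambda\le1$, while for $\Lambda>1$
\begin{align}
R_0=\frac32\int_0^{1-\epsilon}\frac{r^3\,dr}{m(r)},\qquad
m(r)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{1-(r+\epsilon\cos\theta)^2}{\sqrt{1-\epsilon^2-r^2-2\epsilon r\cos\theta}} .
\label{R0}
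\end{align}
Below the threshold, for $0<\Lambda<1$,
\begin{align}
R\le\frac{3D^2}{U^2}\left[1+\frac{(2\Lambda^2-1)\arcsin\Lambda}{\Lambda\sqrt{1-\Lambda^2}}\right],
\label{below}
\end{align}
and the ratio of the two sides tends to 1 as $D\to0$.

The threshold does not depend on the symmetry breaking being unbiased. Let the initial polarization have a bounded positive density $p$, with $\av p=1$. Assume that $p$ is invariant under the half-turn $(y,z)\to(-y,-z)$, so that neither helicity is favored. Then $2D\int_0^\infty[g^{(2)}_{LL}-1]\,d\tau$ has a limit as $D\to0$, which is zero for $\Lambda\le1$ and positive for $\Lambda>1$. Sala \emph{et al.} fitted their data with $p=\kappa e^{\kappa x}/\sinh\kappa$ and $|\kappa|=1.4$. For this distribution and $\Lambda>1$,
\begin{align}
\lim_{D\to0}2D\int_0^\infty[g^{(2)}_{LL}(\tau)-1]\,d\tau=\frac{e^{\kappa\epsilon}}{\sinh\kappa}\int_0^{1-\epsilon}\frac{r^2I_1(\kappa r)}{m(r)}\,dr ,
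\label{biased}
\end{align}
where $I_1$ is a modified Bessel function.

\section{Polarization dynamics}
\label{SecDyn}

Our main result covers every noise strength $D>0$:
\begin{align}
\frac{2D}{\Gamma}=\frac R{1-R}&\asymp(\Lambda-1)_+^{9/2}+d^2+\frac{d^2}{|\Lambda-1|^{1/2}+d^{1/5}} && (0\le\Lambda\le2),
\label{law1}\\
\Gamma&\asymp\min\left\{D\sqrt{\frac\Omega U},\ \frac{\Omega^2}{U},\ \frac{\Omega^2}{D}\right\} && (\Lambda\ge2).
\label{law2}
\end{align}
Here $(\cdot)_+$ is the positive part. The proofs are in Appendices~\ref{AppCrit} and \ref{AppStrong}.

Equation~(\ref{law1}) describes the onset of protection. At fixed $\Lambda\le2$ and sufficiently weak noise it gives
\begin{align}
T_z\asymp\frac{D}{\Omega^2\sqrt{1-\Lambda}}\quad(\Lambda<1),\qquad
T_z\asymp\frac{D^{4/5}}{\Omega^{9/5}}\quad(\Lambda=1),\qquad
T_z\asymp\frac{(\Lambda-1)^{9/2}}{D}\quad(\Lambda>1).
\end{align}
Noise lengthens the correlation time below the threshold and shortens it above. It rounds the transition over a window $|\Lambda-1|\lesssim d^{2/5}$. This scale comes from a patch of width $a$ and height $\sqrt a$ around the bifurcating linear polarization. The time $a^2/D$ needed to diffuse across the patch matches the local precession period $1/(U\sqrt a)$ when $a$ is of order $d^{2/5}$.

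The threshold and its exponents are robust. They are unchanged by anisotropic spin diffusion, and by energy relaxation towards a fixed Gibbs distribution that favors one linear polarization (Appendix~\ref{AppVar}).

Equation~(\ref{law2}) contains three regimes. For $\Omega/U\to0$ their prefactors are
\begin{align}
\Gamma\sim
\begin{cases}
3b\,D\sqrt{\Omega/U}, & D\ll\sqrt{\Omega^3/U},\\[2pt]
3\pi\Omega^2/(4U), & \sqrt{\Omega^3/U}\ll D\ll U,\\[2pt]
\Omega^2/(2D), & D\gg U .
\end{cases}
\label{three}
\end{align}
Each line holds along any sequence of parameters for which the indicated ratios tend to zero. The constant $b\simeq1.38$ is the pendulum integral of Eq.~(\ref{bconst}); $\sqrt2\,b\simeq1.95$ is familiar as a trapped-particle coefficient in plasmas~\cite{HH}.

In the first regime the splitting erases the helicity within an equatorial belt of width $\sqrt{\Omega/U}$, and diffusion feeds this belt. In the second, the spread of Larmor frequencies $Uz$ dephases the diagonal component in a time of order $1/U$, and the noise drops out of the rate. The third regime is ordinary motional narrowing.

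For strong interactions, $T_z$ is a true exponential lifetime. Let $\Omega/U\to0$ and $D/U\to0$ in any manner, with any fixed initial density $p$ as in Sec.~\ref{SecInit}. We show in Appendix~\ref{AppTime} that
\begin{align}
g^{(2)}_{LL}(\tau)-1=\left[\av{pz^2}+o(1)\right]e^{-(2D+\Gamma')\tau},\qquad \Gamma'\sim\Gamma ,
\label{time}
\end{align}
where the $o(1)$ is uniform over all $\tau\ge0$. Hence $g^{(2)}_{LL}$ never crosses 1 once $U$ exceeds a fixed multiple of both $\Omega$ and $D$.

Conversely, for $p=1$, $\Lambda\le1$ and small $d$, it must cross 1. Indeed $e^{\tau L}$ is a contraction in mean square, so the slope of $3(g^{(2)}_{LL}-1)$ is at most $\sqrt{\Omega^2+4D^2}$ in modulus. Without a crossing we would have $T_z\ge\frac12(\Omega^2+4D^2)^{-1/2}$, whereas Eq.~(\ref{law1}) gives $\Omega T_z\le Cd^{4/5}$. In these two regimes, this establishes the criterion used in Ref.~\onlinecite{Sala} to tell the pillar from the planar cavity.

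The pillar fit of that work has $\hbar U=80\,\mu$eV and $\hbar\Omega=16\,\mu$eV. We identify $D$ with its quoted diffusion coefficient, $0.0025\,\mathrm{ps}^{-1}$. These values are not asymptotic, but Eqs.~(\ref{elem}) and (\ref{R0}) apply to them. They give $0.19<R<0.64$, that is, $38\,\mathrm{ps}<T_z<128\,\mathrm{ps}$. Without interactions $T_z$ would be $8\,\mathrm{ps}$.

\section{Summary}

We have determined how long a stochastically precessing polariton laser remembers its circular polarization, for any splitting, interaction strength and noise. At weak noise, a finite fraction of the memory survives if and only if the interaction energy exceeds the splitting. The onset is governed by the exponents $9/2$ and $4/5$. Far above it, the excess relaxation rate first grows with the noise, then saturates at $3\pi\Omega^2/4U$, and finally decreases.

The model assumes one spatial mode and a fixed intensity. It leaves out reservoir dynamics and the loss splitting responsible for dissipative spin bifurcations~\cite{Ohadi}. In the crossovers between regimes, including the critical window, we have fixed $\Gamma$ only up to a bounded factor. Since $U$ is set by the pump power, the threshold and the plateau could be sought in correlation or spin-noise measurements under continuous pumping.

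\appendix

\section{Variational principles}
\label{AppVar}

Functions are taken modulo constants and represented with zero mean. Put $K=-\nabla^2\ge2$, $G=(-L)^{-1}$ and $\|u\|^2=\av{|u|^2}$. Define
\begin{align*}
\E(f,h)=\av{\nabla f\cdot\nabla h},\qquad \E(f)=\E(f,f),\qquad \|u\|_{-1}^2=\av{uK^{-1}u}=\sup_f\frac{\av{uf}^2}{\E(f)} .
\end{align*}
The flow (\ref{flow}) preserves area, so $A$ is antisymmetric. Each of the reflections $y\to-y$ and $z\to-z$ changes the sign of $A$. We call $f$ an invariant if $Af=0$ and $\E(f)<\infty$.

\emph{Sum rule.} We have $Lz=\Omega y-2Dz$ and $L^\dagger z=-\Omega y-2Dz$. Hence $\Omega Gy=2DGz-z$ and $\Omega G^\dagger y=z-2DG^\dagger z$. It follows that
\begin{align*}
\Omega^2\av{yGy}=2D\Omega\av{yGz}=2D\left(\tfrac13-2D\av{zGz}\right),
\end{align*}
which is Eq.~(\ref{sumrule}).

\emph{Spectral representation.} Following Refs.~\onlinecite{AM,FP}, use $\E$ as the scalar product. The operator $B=K^{-1}A$ is then bounded and antisymmetric. Since $Kz=2z$ and $\E(z)=2/3$, the function $w=2DGz$ satisfies $(1-B/D)w=z$, and $R=\frac32\E(z,w)$. The spectral theorem gives
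\begin{align}
R=\int\frac{D^2}{D^2+\omega^2}\,d\mu(\omega),\qquad \E(w-z)=\tfrac23(1-R),
\label{stieltjes}
\end{align}
where $\mu$ is a probability measure independent of $D$. It is not concentrated at zero, because $Bz\ne0$. Thus $0<R<1$ and $R$ increases with $D$. As $D\to0$, $w$ converges to the $\E$-orthogonal projection $f_0$ of $z$ on the invariants, and $R_0=\frac32\E(f_0)$.

Completing the square in the spectral representation gives two minimum principles:
\begin{align}
\tfrac23(1-R)&=\min_f\left[\E(z-f)+D^{-2}\|Af\|_{-1}^2\right],\label{V1}\\
\tfrac23R&=\min_h\left[\|2z-Ah\|_{-1}^2+D^2\E(h)\right].\label{V2}
\end{align}
Optimizing the amplitude of the trial function turns them into
\begin{align}
R\ge\frac{6\av{zf}^2}{\E(f)+D^{-2}\|Af\|_{-1}^2},\qquad
1-R\ge\frac{\frac32\av{zAh}^2}{\|Ah\|_{-1}^2+D^2\E(h)} .
\label{V3}
\end{align}
Take $f=z$ and $h=y$. Then $\|Az\|_{-1}^2=\Omega^2/6$, $\av{zAy}=-\Omega/3$ and $\|Ay\|_{-1}^2=\Omega^2/6+U^2/90$. We obtain
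\begin{align}
4d^2\le\frac R{1-R}\le4d^2+\frac{\Lambda^2}{15},
\label{elem2}
\end{align}
which is Eq.~(\ref{elem}).

\emph{Other noise models.} Replace $\nabla^2$ by $W^{-1}\nabla\cdot W\mathsf a\nabla$. Here $\mathsf a$ is a smooth, symmetric, positive definite tensor and $W$ is a smooth positive function of the energy $\Omega x+Uz^2/2$. Both are taken invariant under the half-turn. The stationary density is now $W$.

The same derivation expresses $DT_z$, up to a bounded factor, by Eq.~(\ref{V2}) with the form $\av{W\nabla h\cdot\mathsf a\nabla h}$ and its dual norm for the pairing $\av{Wuf}$. Only functions that are odd under the half-turn matter. For them $\E(Wf)$ is comparable to $\E(f)$, by the Poincar\'e inequality. Both norms in Eq.~(\ref{V2}), and therefore $T_z$, change by bounded factors. These depend only on the extreme eigenvalues of $\mathsf a$ and on the $C^1$ norms of $W$ and $1/W$.

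\section{Weak-noise limit}
\label{AppWeak}

In the coordinates (\ref{polar}) we have $A=Uz\partial_\theta$, and the measure on each hemisphere is $r\,dr\,d\theta/(4\pi|z|)$. A function of $x$ and $y$ has $|\nabla f|^2=f_x^2+f_y^2-(xf_x+yf_y)^2$. Therefore
\begin{align}
z^2=1-\epsilon^2-r^2-2\epsilon r\cos\theta,\qquad
|\nabla r|^2=z^2+\epsilon^2\sin^2\theta,\qquad
|\nabla\theta|^2=\frac{1-\epsilon^2\sin^2\theta}{r^2}.
\end{align}
We write $\eta=1-\epsilon$.

\emph{Above threshold.} The projection $f_0$ is odd in $z$ and constant on almost every orbit. It thus vanishes on the orbits that cross the equator. For $\Lambda\le1$ this gives $f_0=0$.

For $\Lambda>1$ the odd invariants are $f=\mathrm{sgn}(z)F(r)$ for $r<\eta$, with $F(\eta)=0$ and $f=0$ elsewhere. For them
\begin{align*}
2\E(z,f)-\E(f)=-\int_0^\eta\left(2r^2F'+r\,m\,F'^2\right)dr .
\end{align*}
The maximum of this expression is $\E(f_0)$. It is attained at $F'=-r/m$, which proves Eq.~(\ref{R0}).

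For a biased initial state, the mean of $z$ vanishes at all times by symmetry, so $g^{(2)}_{LL}-1=\av{pz\,e^{\tau L}z}$. Its integral, multiplied by $2D$, equals $\av{pzw}$ and tends to $\av{pzf_0}$. This limit is positive exactly when $\Lambda>1$. For $p\propto e^{\kappa x}$, the average of $p$ over $\theta$ is $\kappa e^{\kappa\epsilon}I_0(\kappa r)/\sinh\kappa$. An integration by parts in $r$ gives Eq.~(\ref{biased}).

\emph{Below threshold.} For $\epsilon>1$ the angle $\theta\in(0,2\pi)$ is smooth on the sphere, and $z=Bh$ with $h=2(\theta-\pi)/U$. The function $h$ is odd in $y$ and all invariants are even in $y$, so $h$ is orthogonal to $\ker B$. By Eq.~(\ref{stieltjes}), $R/D^2$ increases to $\frac32\E(h)=6\E(\theta)/U^2$ as $D\to0$.

A ray meets the unit disk when $|\theta-\pi|<\arcsin\Lambda$. Along it $z^2=(r_+-r)(r-r_-)$ with $r_+r_-=\epsilon^2-1$, so $\int dr/(r|z|)=\pi/\sqrt{\epsilon^2-1}$. Hence
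\begin{align*}
\E(\theta)=\frac1{2\sqrt{\epsilon^2-1}}\int_{-\arcsin\Lambda}^{\arcsin\Lambda}(1-\epsilon^2\sin^2t)\,dt
=\frac12\left[1+\frac{(2\Lambda^2-1)\arcsin\Lambda}{\Lambda\sqrt{1-\Lambda^2}}\right].
\end{align*}
This proves Eq.~(\ref{below}).

\emph{Estimates of $R_0$.} On a trapped orbit, $z_+\sin(\theta/2)\le|z|\le z_+$, where $z_+^2=(1+\epsilon-r)(\eta+r)$. Since $m$ is the $\theta$-average of $|z|+\epsilon^2\sin^2\theta/|z|$,
\begin{align}
\frac2\pi z_++\frac{\epsilon^2}{2z_+}\le m\le\sqrt{1-\epsilon^2-r^2}+\frac{8\epsilon^2}{3\pi z_+}.
\label{mbound}
\end{align}
This has three consequences.

(i) For $1/2\le\epsilon<1$ we have $z_+^2\asymp\eta$ and $m\asymp\eta^{-1/2}$, so
\begin{align}
R_0\asymp\eta^{9/2}.
\label{onset}
\end{align}

(ii) For $\epsilon\le1/2$ we have $z_+^2\ge\epsilon$ and $m\le2$, so $R_0\ge3/256$.

(iii) For $\epsilon=1/5$ we have $z_+\ge0.8$. Jensen's inequality with weight $r^3$ gives $R_0\ge\frac38(0.8)^4/(0.731+0.043)>0.19$, as used in Sec.~\ref{SecDyn}.

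Finally let $\epsilon\to0$. Put $z_0=\sqrt{1-r^2}$ and $\xi=z_0^2-z^2=\epsilon^2+2\epsilon r\cos\theta$. Then
\begin{align*}
|z|=z_0-\frac{\xi}{2z_0}-\frac{(|z|-z_0)^2}{2z_0},\qquad \big||z|-z_0\big|\le\frac{3\epsilon}{z_0},\qquad z_+\ge\frac{z_0}2 .
\end{align*}
Averaging over $\theta$ gives $|m-z_0|\le C\epsilon^2/z_0^3$. Together with Eq.~(\ref{mbound}), this yields $|m^{-1}-z_0^{-1}|\le C\epsilon^2(1-r)^{-5/2}$. Now use $\int_0^1r^3dr/z_0=2/3$ and substitute $r=1-\epsilon E$. Dominated convergence gives $\frac23(1-R_0)\sim b\sqrt\epsilon$, with
\begin{align}
b=\sqrt2+\int_1^\infty\left[\frac1{\sqrt{2E}}-\frac1{J(E)}\right]dE,\qquad
J(E)=\int_0^{2\pi}\frac{d\phi}{2\pi}\sqrt{2(E-\cos\phi)} .
\label{bconst}
\end{align}
In particular $1-R_0\le C\sqrt\epsilon$ for all $\epsilon\le1/2$.

\section{Onset of self-trapping}
\label{AppCrit}

Here we prove Eq.~(\ref{law1}). For $d\ge1$ it follows from Eq.~(\ref{elem2}). For $d\le1$ the same equation shows that $1-R\asymp1$ and $R\ge4d^2/5$. If also $\Lambda\le1/2$, then $|\nabla\theta|\le1/(\epsilon-1)$ gives $R\le24d^2$, which settles that case.

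There remains the range $1/2\le\Lambda\le2$, $d\le1$. There $\nu\asymp d$ and $|\eta|\asymp|\Lambda-1|$, and we must show
\begin{align}
R\asymp\eta_+^{9/2}+\nu^2a^{-1/2},\qquad a=|\eta|+\nu^{2/5}.
\label{target}
\end{align}
The lower bound by the first term is Eq.~(\ref{onset}). For $\eta\le-\nu^{2/5}$ the upper bound follows from Eq.~(\ref{below}). For $\eta>-\nu^{2/5}$ the right side of Eq.~(\ref{target}) is $\asymp a^{9/2}$. It therefore suffices to prove
\begin{align}
\nu^2a^{-1/2}/C\le R\le Ca^{9/2}.
\end{align}
Both inequalities are already established if $a$ exceeds a fixed constant, so we assume that $a$ is small.

\emph{Local estimates.} Write $x+iy=\rho e^{i\phi}$ with $\rho=\sqrt{1-z^2}$. The measure is $d\phi\,dz/4\pi$, and
\begin{align}
A=U(v_\phi\partial_\phi+v_z\partial_z),\qquad v_\phi=z\left(1-\frac{\epsilon\cos\phi}\rho\right),\qquad v_z=\epsilon\rho\sin\phi,
\label{Aphi}
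\end{align}
with $\partial_\phi v_\phi+\partial_zv_z=0$. Let $Q$ be the box $|\phi|\le4a$, $|z|\le3\sqrt a$. Its area is $\asymp a^{3/2}$. Inside it, $v_\phi=O(a^{3/2})$ and $v_z=O(a)$.

Call $f$ a bump if it is supported in $Q$, with $|\partial_\phi f|\le C/a$ and $|\partial_zf|\le C/\sqrt a$. A bump satisfies
\begin{align}
\E(f)\le Ca^{-1/2},\qquad |Af|\le CU\sqrt a .
\label{bump}
\end{align}

Next suppose that $u$ is supported in $Q$, that $|u|\le C\sqrt a$, and that $\int u\,d\phi=0$ for each $z$. Then $u=\partial_\phi j$, with $j$ supported in $Q$ and $|j|\le Ca^{3/2}$. Since $|\partial_\phi f|\le|\nabla f|$,
\begin{align}
\|u\|_{-1}^2\le\av{j^2}\le Ca^{9/2}.
\label{thin}
\end{align}

\emph{Lower bound.} Take $f=f_*(\phi/a,z/\sqrt a)$, with a fixed smooth profile $f_*\ge0$ such that $f$ is a nonzero bump, even in $\phi$ and supported in $z>0$. Then $\av{zf}\asymp a^2$. The function $Af$ is odd in $\phi$, so Eq.~(\ref{thin}) applies to $Af/U$. Equation~(\ref{V3}) and $a^5\ge\nu^2$ give
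\begin{align*}
R\ge\frac{a^4}{C(a^{-1/2}+\nu^{-2}a^{9/2})}\ge\frac{\nu^2a^{-1/2}}{2C}.
\end{align*}

\emph{Upper bound.} Let $\chi(r)$ be a smooth cutoff that vanishes for $r\le a$, equals 1 for $r\ge2a$, and has $|\chi'|\le C/a$. Put $h_1=\chi\theta$ with $\theta\in(0,2\pi)$. On the sphere the cut $\theta=0$ lies in $r\le\eta<a$. Hence $h_1$ is smooth and $Ah_1=Uz\chi$.

For small $t\ge|\eta|$, the set $r\le t$ has $|y|\le t$, $x\ge1-2t$ and $z^2\le4t$. Its area is thus $O(t^{3/2})$, a bound that is trivial for larger $t$. Summing $|\nabla h_1|^2\le C/r^2$ over dyadic shells $r\asymp2^na$ gives $\E(h_1)\le Ca^{-1/2}$.

The remainder $u_1=z(1-\chi)$ is supported in $Q$ and odd in $z$. Its $\phi$-integrals do not vanish, so we cancel them with a second function. Define
\begin{align*}
\Phi(z)=\int_{-1}^zdz'\int u_1(\phi,z')\,d\phi,\qquad h_2=\frac{\beta(\phi)\Phi(z)}{\epsilon\rho}.
\end{align*}
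Here $\beta$ is smooth and supported in $|\phi|\le a$, with $\int\beta\sin\phi\,d\phi=1$, $\beta=O(a^{-2})$ and $\beta'=O(a^{-3})$. Because $u_1$ is odd, $\Phi$ vanishes for $|z|\ge3\sqrt a$. Also $\Phi=O(a^2)$ and $\Phi'=O(a^{3/2})$. Thus $h_2$ is a bump, and
\begin{align*}
\frac1U\int Ah_2\,d\phi=\partial_z\int v_zh_2\,d\phi=\Phi'(z)=\int u_1\,d\phi .
\end{align*}
For $h=2(h_1+h_2)/U$ we have $2z-Ah=2(u_1-Ah_2/U)$, to which Eq.~(\ref{thin}) applies. Equation~(\ref{V2}) now gives $R\le C(a^{9/2}+\nu^2a^{-1/2})\le2Ca^{9/2}$. This completes the proof.

\section{Strong interactions}
\label{AppStrong}

\emph{The plateau.} We first show that for $\nu\le1$
\begin{align}
UT_y=\frac{3\pi}4+O\!\left(\nu^{1/3}+\epsilon^2\nu^{-4/3}\right).
\label{plateau}
\end{align}
Write $L=L_0+\Omega X$, with $L_0=Uz\partial_\phi+D\nabla^2$ and $X=y\partial_z-z\partial_y$. With $G_0=(-L_0)^{-1}$,
\begin{align*}
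G=G_0+\Omega G_0XG_0+\Omega^2G_0XGXG_0 .
\end{align*}
The second term does not contribute to $\av{yGy}$, because $\phi\to\phi+\pi$ preserves $G_0$ and reverses $X$ and $y$. For the third we use $|\av{uGu'}|\le\|u\|_{-1}\|u'\|_{-1}/D$ and $\|Xu\|_{-1}\le\|u\|$. Reflection in $y$ gives $\|G_0^\dagger y\|=\|G_0y\|$. Hence
\begin{align}
\left|T_y-3\av{yG_0y}\right|\le3\Omega^2\|G_0y\|^2/D .
\label{resolvent}
\end{align}

On functions $(x+iy)k(z)$, the operator $K$ acts as $Mk=-(\rho^2k)''$. It is symmetric, with $M\ge2$, in the norm $|k|_\rho^2=\int_{-1}^1\rho^2|k|^2dz$. Let $k$ be the regular solution of $(\nu M-iz)k=1$. Then $G_0y=U^{-1}\mathrm{Im}[(x+iy)k]$, and
\begin{align*}
3U\av{yG_0y}=\tfrac34\,\mathrm{Re}\int_{-1}^1\rho^2k\,dz,\qquad U^2\|G_0y\|^2=\tfrac14|k|_\rho^2 .
\end{align*}
We compare $k$ with the diffusion-broadened resonance
\begin{align*}
q(z)=\int_0^\infty e^{izt}\gamma(t)\,dt,\qquad \gamma(t)=e^{-\nu t^3/3},
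\end{align*}
which satisfies $-\nu q''-izq=1$. Therefore $(\nu M-iz)q=1+\delta$, where
\begin{align*}
\delta=\nu(z^2q)''=\nu\int_0^\infty e^{izt}\,t^2\gamma''(t)\,dt .
\end{align*}
Plancherel's theorem gives $|q|_\rho\le C\nu^{-1/6}$ and $|\delta|_\rho\le C\nu^{5/6}$. Since $M\ge2$, we have $|k-q|_\rho\le|\delta|_\rho/2\nu$. Thus $|k|_\rho\le C\nu^{-1/6}$, and the right side of Eq.~(\ref{resolvent}) is $O(\epsilon^2\nu^{-4/3}/U)$.

The operator $\nu M-iz$ is symmetric for the bilinear pairing with weight $\rho^2$. Hence $\int\rho^2(k-q)\,dz=-\int\rho^2k\,\delta\,dz=O(\nu^{2/3})$. Lastly,
\begin{align*}
\int_{-1}^1\rho^2q\,dz=\int_0^\infty\gamma(t)\,\frac{4(\sin t-t\cos t)}{t^3}\,dt=\pi+O(\nu^{1/3}),
\end{align*}
because the kernel has integral $\pi$ and is $O(t^{-2})$. This proves Eq.~(\ref{plateau}).

By the sum rule, $1-R=(\epsilon^2/2\nu)\,UT_y$ and $\Gamma=\Omega^2T_y/R$. For $\epsilon^{3/2}\ll\nu\ll1$ we get $R\to1$ and the second line of Eq.~(\ref{three}). The third line follows from Eq.~(\ref{elem}).

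\emph{The uniform law.} Let $\epsilon\le1/2$. Then $R\ge3/256$, so $\Gamma\asymp D(1-R)$. Equation~(\ref{law2}) is therefore equivalent to
\begin{align}
1-R\asymp\min\{\sqrt\epsilon,\ \epsilon^2/\nu,\ \epsilon^2/\nu^2\}.
\label{law2b}
\end{align}
By Eq.~(\ref{plateau}) there are constants $c_1$ and $C_1$ such that $1\le UT_y\le3$ for $C_1\epsilon^{3/2}\le\nu\le c_1$. This proves Eq.~(\ref{law2b}) in that range. For $\nu\ge c_1$ it follows from Eq.~(\ref{elem}).

The remaining range is $\nu\le\nu_*=\min\{c_1,C_1\epsilon^{3/2}\}$, where the minimum in Eq.~(\ref{law2b}) is $\asymp\sqrt\epsilon$. From above, $1-R\le1-R_0\le C\sqrt\epsilon$. From below, monotonicity in $D$ bounds $1-R$ by its value at $\nu_*$. That value is $\asymp\epsilon^2/\nu_*\ge\sqrt\epsilon/C_1$.

\emph{The weak-noise prefactor.} Let $\epsilon\to0$ and $\nu\epsilon^{-3/2}\to0$. Appendix~\ref{AppWeak} gives $\frac23(1-R)\le[b+o(1)]\sqrt\epsilon$, and we need the reverse inequality.

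Let $f$ be the minimizer in Eq.~(\ref{V1}). It is odd in $z$, and $\|Af\|_{-1}\le CD\epsilon^{1/4}$. Put $z=\sqrt\epsilon\,Z$ and $f=\sqrt\epsilon\,\tilde f(\phi,Z)$. Then
\begin{align}
\frac{2(1-R)}{3\sqrt\epsilon}\ge\frac1{4\pi}\iint(1-\epsilon Z^2)(1-\partial_Z\tilde f)^2\,d\phi\,dZ .
\label{liminf}
\end{align}
The left side is bounded and $\tilde f(\phi,0)=0$. So $\tilde f$ and $\partial_Z\tilde f$ are locally bounded in $L^2$, and we may pass to weak limits along a subsequence.

On bounded sets of $Z$, Eq.~(\ref{Aphi}) reads $A=U\sqrt\epsilon\,[Z\partial_\phi+\sin\phi\,\partial_Z+O(\epsilon)]$. A smooth compactly supported $\psi(\phi,Z)$ has $\E(\psi)=O(\epsilon^{-1/2})$, so $\av{fA\psi}=O(D)$. In the scaled variables this says
\begin{align*}
\iint\tilde f\,(Z\partial_\phi+\sin\phi\,\partial_Z)\psi\,d\phi\,dZ=O(\epsilon+\nu\epsilon^{-3/2})\to0 .
\end{align*}
The limit of $\tilde f$ is thus constant on the orbits of a pendulum with energy $E=Z^2/2+\cos\phi$. Being odd in $Z$, it vanishes for $E<1$ and has the form $\mathrm{sgn}(Z)\Psi(E)$ for $E>1$.

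Restrict the integral in Eq.~(\ref{liminf}) to $E<E_1$. By weak lower semicontinuity, its lower limit is at least
\begin{align*}
J(E_1)+\int_1^{E_1}\left(J\Psi'^2-2\Psi'\right)dE\ \ge\ J(E_1)-\int_1^{E_1}\frac{dE}{J(E)} .
\end{align*}
This tends to $b$ as $E_1\to\infty$, which proves the first line of Eq.~(\ref{three}).

\section{Decay at all delays}
\label{AppTime}

Consider any sequence with $\epsilon,\nu\to0$. Let $\cL=-L/D=K-A/D$ act on complex functions of zero mean. Let $P$ be the average over $\phi$, and call a function zonal if it depends on $z$ only. We use a compactness argument in the spirit of Ref.~\onlinecite{CKRZ}.

\emph{Approximation by invariants.} Every zonal $\psi$ with $\E(\psi)<\infty$ is an $\E$-limit of invariants $\psi_\epsilon$. If $\psi$ is smooth and constant near $z=0$, take $\psi_\epsilon=\psi\big(\mathrm{sgn}(z)\sqrt{(1-r^2)_+}\big)$ and note that $1-r^2=z^2+2\epsilon x-\epsilon^2$. Such $\psi$ are dense among zonal functions.

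\emph{Limiting equation.} Suppose that $0\le\mathrm{Re}\,\lambda_n\le4$, and that $u_n$ and $S_n=(\cL-\lambda_n)u_n$ are bounded in $L^2$. The real part of $\av{\bar u_nS_n}$ then bounds $\E(u_n)$. Along a subsequence, $u_n\to u$ in $L^2$ and weakly in $\E$, and $S_n\to S$ weakly. Assume that $u\ne0$ or that all $\lambda_n=0$.

Multiply the equation by $\nu$ and pass to the limit. This gives $\nu\lambda_n\to i\omega$ for some real $\omega$, and $z\partial_\phi u=-i\omega u$. The azimuthal harmonics of $u$ obey $(lz+\omega)u_l(z)=0$, so $u$ is zonal. Now test the original equation against $\psi_\epsilon$, which removes $A$. We find that $\lambda_n$ converges to some $\lambda$, and
\begin{align}
(K-\lambda)u=PS .
\label{limit}
\end{align}

With $\lambda_n=0$, Eq.~(\ref{limit}) shows that $\cL^{-1}\to K^{-1}P$ in operator norm. The zonal eigenvalues $2,6,12,\dots$ of $K$ are simple. So $\cL$ eventually has exactly one eigenvalue $\lambda_0$ in the disk $|\lambda-2|<1$. It is simple and real, and it tends to 2. Let $\Pi$ be its spectral projection.

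With $\|u_n\|=1$ and $S_n\to0$, Eq.~(\ref{limit}) forces $\lambda=2$. Hence the resolvent of $\cL$ is eventually bounded, uniformly on $\mathrm{Re}\,\lambda\le4$, $|\lambda-2|\ge1$. (For $\mathrm{Re}\,\lambda<0$ this follows directly from $K\ge2$.) In particular $\Pi$ is uniformly bounded. By the maximum principle, the resolvent restricted to the range of $1-\Pi$ is uniformly bounded on the whole half-plane.

\emph{Single exponential.} We apply the quantitative Gearhart--Pr\"uss theorem~\cite{HS}. It states that if $e^{-t\cL}$ is a contraction semigroup on a Hilbert space, and $\|(\cL-\lambda)^{-1}\|\le C_0$ for $\mathrm{Re}\,\lambda\le4$, then $\|e^{-t\cL}\|\le Ce^{-4t}$ with $C$ depending only on $C_0$. On the range of $1-\Pi$ it gives
\begin{align}
e^{\tau L}z=e^{-\lambda_0D\tau}\,\Pi z+O\!\left(\|(1-\Pi)z\|\,e^{-4D\tau}\right).
\label{split}
\end{align}
The function $w$ of Appendix~\ref{AppVar} satisfies $(\cL-2)w=2(z-w)$. Integrating the resolvent around $|\lambda-2|=1$ gives $\|(1-\Pi)w\|\le C\|z-w\|$, and therefore
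\begin{align}
\|(1-\Pi)z\|\le C\|z-w\| .
\label{proj}
\end{align}
The right side tends to zero by Eqs.~(\ref{stieltjes}) and (\ref{law2b}). Multiplying Eq.~(\ref{split}) by $pz$ and averaging yields the exponential form (\ref{time}), with $\Gamma'=D(\lambda_0-2)$.

\emph{Identification of the rate.} Reflection in $y$ shows that Eq.~(\ref{proj}) also holds for $\Pi^\dagger$. Hence
\begin{align*}
R-\frac2{\lambda_0}=3\Big\langle[(1-\Pi^\dagger)z]\,\Big(2\cL^{-1}-\frac2{\lambda_0}\Big)(1-\Pi)z\Big\rangle=O(\|z-w\|^2).
\end{align*}
It remains to show that $\|z-w\|^2=o(1-R)$.

Put $u=(w-z)/\sqrt{1-R}$, so that $\E(u)=2/3$. The equation for $w$ gives
\begin{align*}
\frac{Au}U=\nu Ku-\frac{\epsilon y}{\sqrt{1-R}} .
\end{align*}
The right side tends to zero in $\|\cdot\|_{-1}$, since $\epsilon^2/(1-R)\le C(\epsilon^{3/2}+\nu)$ by Eq.~(\ref{law2b}). Every weak limit of $u$ is therefore zonal. On the other hand, $w-z=Bw/D$ is $\E$-orthogonal to all invariants, so the limit is $\E$-orthogonal to all zonal functions. It must vanish, and by compactness $\|u\|\to0$. Thus $1-2/\lambda_0\sim1-R$, which is $\Gamma'\sim\Gamma$.

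\begin{thebibliography}{99}
\bibitem{Read} D. Read, T. C. H. Liew, Y. G. Rubo, and A. V. Kavokin, Phys. Rev. B \textbf{80}, 195309 (2009).
\bibitem{Shelykh} I. Shelykh, G. Malpuech, K. V. Kavokin, A. V. Kavokin, and P. Bigenwald, Phys. Rev. B \textbf{70}, 115301 (2004).
\bibitem{Sala} V. G. Sala, F. Marsault, M. Wouters, E. Galopin, I. Sagnes, A. Lema\^itre, J. Bloch, and A. Amo, \emph{Stochastic precession of the polarization in a polariton laser}, arXiv:1512.03322.
\bibitem{Ryzhov} I. I. Ryzhov \emph{et al.}, Phys. Rev. Research \textbf{2}, 022064(R) (2020).
\bibitem{Baryshev} S. Baryshev \emph{et al.}, Phys. Rev. Lett. \textbf{128}, 087402 (2022).
\bibitem{Sigurdsson} H. Sigurdsson \emph{et al.}, Phys. Rev. Lett. \textbf{129}, 155301 (2022).
\bibitem{Dimer} S. Baryshev, A. Yulin, I. Gnusov, S. Alyatkin, and P. G. Lagoudakis, arXiv:2610.26499.
\bibitem{Niu} M. Niu, I. Chestnov, X. Zhou, and P. G. Savvidis, arXiv:2611.35705.
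\bibitem{Glazov} M. M. Glazov, M. A. Semina, E. Ya. Sherman, and A. V. Kavokin, Phys. Rev. B \textbf{88}, 041309(R) (2013).
\bibitem{Smerzi} A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. \textbf{79}, 4950 (1997).
\bibitem{Brown} W. F. Brown, Jr., Phys. Rev. \textbf{130}, 1677 (1963).
\bibitem{Garanin96} D. A. Garanin, Phys. Rev. E \textbf{54}, 3250 (1996); arXiv:cond-mat/9805056.
\bibitem{Garanin99} D. A. Garanin, E. C. Kennedy, D. S. F. Crothers, and W. T. Coffey, Phys. Rev. E \textbf{60}, 6499 (1999); arXiv:cond-mat/9903192.
\bibitem{AM} M. Avellaneda and A. J. Majda, Commun. Math. Phys. \textbf{138}, 339 (1991).
\bibitem{FP} A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. \textbf{54}, 333 (1994).
\bibitem{Huang} L.-J. Huang, Y.-H. Mao, and T. Wang, arXiv:2106.00324.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, 2012), Chap. 8.
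\bibitem{ZK} V. E. Zakharov and V. I. Karpman, Sov. Phys. JETP \textbf{16}, 351 (1963).
\bibitem{HH} F. L. Hinton and R. D. Hazeltine, Rev. Mod. Phys. \textbf{48}, 239 (1976).
\bibitem{Ohadi} H. Ohadi \emph{et al.}, Phys. Rev. X \textbf{5}, 031002 (2015).
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, and A. Zlato\v{s}, Ann. Math. \textbf{168}, 643 (2008).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.
\end{thebibliography}

\end{document}
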